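\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathcal{R}^n_\lambda}
\newcommand{\Ren}{\mathcal{R}^e_\lambda}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{frontmatter}
\title{A short proof of a three solutions theorem for a concave--convex
problem with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvalho, Il'yasov and Santos found a range of parameters in which the
Dirichlet problem for $-\Delta_pu=u^{\gamma-1}+\mu u^{\alpha-1}-\lambda u^{q-1}$
has one stable and two unstable solutions. We give a short proof in the whole
of that range. On each ray we freeze the energy beyond its last critical point.
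The result is an increasing function of the Dirichlet integral, and a single
application of the direct method yields two of the solutions and the dependence
of their energies on $\mu$. The third solution is a mountain pass. All three
are nonzero and nonnegative. We show that the original claim that they are
positive at every point is false, already on an interval.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{p}
\left\{
\begin{aligned}
-&\Delta_p u=f(u):=u^{\gamma-1}+\mu u^{\alpha-1}-\lambda u^{q-1}&&\text{in }\Omega,\\
&u\ge0&&\text{in }\Omega,\\
&u=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
on a bounded smooth domain $\Omega\subset\mathbb R^N$, $N\ge1$. Throughout,
$\lambda>0$, $\mu\in\mathbb R$ and $1<q<\alpha<p<\gamma<p^*$, where
$p^*=pN/(N-p)$ for $p<N$ and $p^*=+\infty$ otherwise.

The energy of \eqref{p} can have three critical points on a ray, which suggests
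an S-shaped bifurcation diagram. Carvalho, Il'yasov and Santos separated these
points by the nonlinear Rayleigh quotients of \cite{Il}. They obtained two
solutions for $p=2$ in \cite{CIS0}, and three solutions for all $p>1$ in
\cite{CIS}. Earlier, Lubyshev \cite{Lub} had combined the fibering method
\cite{Poh} with the mountain pass theorem \cite{AR} to find three solutions for
a different arrangement of the powers. The recent abstract results of
\cite{LRS,PRSS} concern fibering maps with a single local maximum, whereas here
there may be two. We know of no proof of the three solutions theorem for
\eqref{p} other than the one in \cite{CIS}.

To formulate the results, let $W=W^{1,p}_0(\Omega)$ with the norm
$\|u\|=\|\nabla u\|_{L^p}$, and put
\[
T(u)=\int|\nabla u|^p,\quad Q(u)=\int|u|^q,\quad
A(u)=\int|u|^\alpha,\quad G(u)=\int|u|^\gamma .
\]
A \emph{solution} of \eqref{p} is a nonnegative critical point of
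\[
\Phi_\mu=\frac Tp+\frac{\lambda Q}q-\frac{\mu A}\alpha-\frac G\gamma\in C^1(W).
\]
Following \cite{CIS}, we call it \emph{linearly stable} if it is a local
minimizer of $\Phi_\mu$ in $W$, and \emph{linearly unstable} if it is not.
A \emph{ground state} is a nonzero solution of least energy among all nonzero
critical points. For a functional $\Psi$, the symbols $\Psi'(u)$ and
$\Psi''(u)$ denote the derivatives of $t\mapsto\Psi(tu)$ at $t=1$.

The range of parameters is described by the quotients
\begin{gather*}
\Rn=\frac{T+\lambda Q-G}{A},\qquad
\Ren=\frac\alpha A\Bigl(\frac Tp+\frac{\lambda Q}q-\frac G\gamma\Bigr),\\
\Lambda^e=\frac{q}{(\alpha-q)Q}
\Bigl(\frac{p-\alpha}p\,T-\frac{\gamma-\alpha}\gamma\,G\Bigr)
\end{gather*}
and their extremal values\footnote{These are the definitions in Section~2 of
\cite{CIS}. Some formulas in the introduction of that paper contain misprints,
such as $2$ for $p$. All references to \cite{CIS} are to the arXiv version.}
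\begin{gather*}
\lambda^e=\inf_{u\ne0}\,\sup_{t>0}\Lambda^e(tu),\\
\mu^{n,\pm}_\lambda=\inf\{\Rn(u):\ u\neq0,\ (\Rn)'(u)=0,\ \pm(\Rn)''(u)>0\},\\
\mu^{e,\pm}_\lambda=\inf\{\Ren(u):\ u\neq0,\ (\Ren)'(u)=0,\ \pm(\Ren)''(u)>0\}.
\end{gather*}
Our aim is a short proof of the main result of \cite{CIS}, which is
Theorem~1.4 there.

\begin{thm}\label{main}
Let $0<\lambda<\lambda^e$ and $\mu^{e,-}_\lambda\le\mu<\mu^{n,-}_\lambda$. Then
\eqref{p} has three distinct nonzero solutions
$u^1_\mu,u^2_\mu,u^3_\mu\in C^{1,\kappa}(\overline\Omega)$, for some
$\kappa\in(0,1)$, with
\[
\Phi_\mu(u^2_\mu)<\Phi_\mu(u^3_\mu)\le0<\Phi_\mu(u^1_\mu),\qquad
\Phi_\mu''(u^3_\mu)<0<\Phi_\mu''(u^2_\mu).
\]
The solution $u^2_\mu$ is linearly stable, and $u^1_\mu$, $u^3_\mu$ are
linearly unstable.
\end{thm}

In \cite{CIS} these solutions are called positive, and $u>0$ in $\Omega$ is
inferred from Harnack's inequality. That inequality does not apply, because the
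term $-\lambda u^{q-1}$ with $q<p$ destroys the strong maximum principle
\cite{Vaz}; see also \cite{DHI}. We prove positivity only in the sense
$u\ge0$, $u\not\equiv0$. This is the one respect in which Theorem~\ref{main}
says less than \cite{CIS}, and it is unavoidable, since the pointwise
statement is false.

\begin{prop}\label{counter}
Let $\Omega$ be an interval and let $\lambda>0$ be small enough. Then, for
every $\mu\in[\mu^{e,-}_\lambda,\mu^{n,-}_\lambda)$, every solution of
\eqref{p} with $\Phi_\mu(u)>0$ vanishes somewhere in $\Omega$.
\end{prop}

The same construction gives the nonemptiness of the parameter range and, with
the same meaning of positivity, Theorems 1.2 and 1.3 of \cite{CIS}. None of the
next three statements is used in proving Theorem~\ref{main}.

\begin{lem}\label{range}
We have $0<\lambda^e<\infty$, and
$0<\mu^{e,-}_\lambda<\mu^{n,-}_\lambda<\infty$ for $0<\lambda<\lambda^e$. Both
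values stay in a compact subset of $(0,\infty)$ as $\lambda\to0$.
\end{lem}

\begin{thm}\label{branches}
Let $0<\lambda<\lambda^e$. There is $\hat\mu$ with
$\mu^{n,+}_\lambda<\hat\mu<\mu^{e,+}_\lambda<\mu^{e,-}_\lambda$ such that
\eqref{p} has the following branches of nonzero solutions in
$C^{1,\kappa}(\overline\Omega)$.
\begin{description}
\item[{\rm$(1^o)$}] For $\hat\mu\le\mu<\mu^{n,-}_\lambda$, a linearly stable
ground state $u^2_\mu$ with $\Phi_\mu''(u^2_\mu)>0$. Its energy is continuous
and strictly decreasing in $\mu$, and vanishes at $\mu^{e,+}_\lambda$.
\item[{\rm$(2^o)$}] For $\mu<\mu^{n,-}_\lambda$, a linearly unstable solution
$u^3_\mu$ with $\Phi_\mu''(u^3_\mu)<0$. Its energy is continuous and strictly
decreasing in $\mu$, and vanishes at $\mu^{e,-}_\lambda$. Its energy and norm
tend to $+\infty$ as $\mu\to-\infty$. It is a ground state if
$\mu<\mu^{n,+}_\lambda$.
\end{description}
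\end{thm}

If $\Phi_\mu(w)<0$, let $c_\mu(w)$ be the infimum of $\max\Phi_\mu\circ g$ over
the continuous paths $g$ from $0$ to $w$ in $W$. A solution is of
\emph{mountain pass type} if its energy equals $c_\mu(w)>0$ for some such $w$.

\begin{thm}\label{pass}
For all $\lambda>0$ and $\mu\in\mathbb R$, problem \eqref{p} has a solution of
mountain pass type in $C^{1,\kappa}(\overline\Omega)$. It can be chosen so that
its energy and norm tend to $+\infty$ as $\mu\to-\infty$ and to $0$ as
$\mu\to+\infty$, and so that it is a ground state when $\lambda<\lambda^e$ and
$\mu<\mu^{n,+}_\lambda$.
\end{thm}

The idea of the proof is as follows. Let $s(u)$ be the last critical point of
$t\mapsto\Phi_\mu(tu)$. We obtain $u^2_\mu$ and $u^3_\mu$ by minimizing,
respectively,
\[
\Phi_\mu\bigl(\min\{1,s(u)\}\,u\bigr)\qquad\text{and}\qquad
\Phi_\mu\bigl(s(u)\,u\bigr)
\]
outside a small ball of $L^\gamma$. Both are $C^1$ functions of the five real
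numbers $T,Q,A,G,\mu$, and both increase with $T$. Hence they are weakly lower
semicontinuous. The first coincides with $\Phi_\mu$ near its minimizer, so
stability needs no further argument.

\begin{rem}
This observation replaces several steps of \cite{CIS}: the semicontinuity of the
Rayleigh quotients, the attainment of the four extremal values of $\mu$, the
separate compactness arguments on two pieces of the Nehari manifold, the
multiplier rule, and the appendix on dependence on $\mu$.
\end{rem}

\begin{rem}
The second functional above is Pohozaev's fibered functional \cite{Poh}.
Treating $T$ as a free variable is akin to his extension of that functional from
the unit sphere to the unit ball; see \cite[Section~2.1]{Lub}. The region
$s(u)>1$ plays the role of the potential well of Payne and Sattinger \cite{PSa}.
The instability of $u^1_\mu$ is an instance of results of Hofer \cite{Hof} and
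Pucci and Serrin \cite{PS}, which are quoted in \cite{CIS}. Here it is proved
directly.
\end{rem}

Sections \ref{sec2} and \ref{sec3} contain the entire proof of
Theorem~\ref{main}. The complements are proved in Sections \ref{sec4} and
\ref{sec5}, and Proposition~\ref{counter} in the Appendix.

\section{Preliminaries}\label{sec2}

We use three standard facts.
\begin{itemize}
\item[(F1)] If $u_k\rightharpoonup u$ in $W$, then $u_k\to u$ in $L^\gamma$, so
that $Q,A,G$ converge, and $T(u)\le\liminf T(u_k)$. If also
$\limsup T(u_k)\le T(u)$, then $u_k\to u$ in $W$. The map $u\mapsto|u|$ is
continuous in $W$ and preserves $T,Q,A,G$.
\item[(F2)] (Mountain pass theorem \cite{AR}, in the form
\cite[Theorem~2.8]{Wil}.) Let $\Psi\in C^1(W)$, and let $c$ be the infimum of
$\max\Psi\circ g$ over the paths from $0$ to $w$. Suppose that
$c>\max\{\Psi(0),\Psi(w)\}$, and let $g_k$ be such paths with
$\max\Psi\circ g_k\to c$. Then there are $u_k$ with $\Psi(u_k)\to c$,
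$D\Psi(u_k)\to0$ and $\dist(u_k,g_k([0,1]))\to0$.
\item[(F3)] Since $f$ has subcritical growth, every solution of \eqref{p} is
bounded \cite{LU}, and hence lies in $C^{1,\kappa}(\overline\Omega)$ for some
$\kappa\in(0,1)$ \cite{Lie}.
\end{itemize}

Given $\bar\mu\in\mathbb R$, there is $C$ with
$\mu t^\alpha\le\lambda t^q+Ct^\gamma$ for all $t\ge0$ and $\mu\le\bar\mu$.
Thus $\Phi_\mu'\ge T-(C+1)G$. By Sobolev's inequality, $\Phi'_\mu(u)$ is at
least a positive multiple of $\|u\|_{L^\gamma}^p$ when $\|u\|_{L^\gamma}$ is
small. Integrating along rays, we find $\rho,b>0$ such that, for all
$\mu\le\bar\mu$,
\begin{equation}\label{barrier}
\begin{aligned}
&\Phi_\mu'(u)>0\ \text{ and }\ \Phi_\mu(u)>0&&\text{if }0<\|u\|_{L^\gamma}\le\rho,\\
&\Phi_\mu(u)\ge b&&\text{if }\|u\|_{L^\gamma}=\rho .
\end{aligned}
\end{equation}

Now regard $a=(T,Q,A,G,\mu)\in(0,\infty)^4\times\mathbb R$ as an independent
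variable, and define for $t>0$
\[
\phi_a(t)=\frac Tp\,t^p+\frac{\lambda Q}q\,t^q-\frac{\mu A}\alpha\,t^\alpha
-\frac G\gamma\,t^\gamma,\qquad h_a(t)=t^{1-\alpha}\phi_a'(t).
\]
For $a=a(u,\mu):=(T(u),Q(u),A(u),G(u),\mu)$ we have $\phi_a(t)=\Phi_\mu(tu)$
and $h_a(t)=A(u)(\Rn(tu)-\mu)$. The function
\[
t^{1+\alpha-q}h_a'(t)=(p-\alpha)Tt^{p-q}-(\gamma-\alpha)Gt^{\gamma-q}
-(\alpha-q)\lambda Q
\]
is negative near $0$ and near $\infty$, and has exactly one critical point.
Therefore
\begin{equation}\label{shape}
\begin{gathered}
\text{if $h_a'>0$ somewhere, then $h_a'$ has exactly two zeros $t^+<t^-$;}\\
\text{they are simple, and $h_a'>0$ precisely on $(t^+,t^-)$.}
\end{gathered}
\end{equation}

Call $a$ \emph{admissible} if $h_a(\tau)>0$ and $h_a'(\tau)>0$ for some
$\tau>0$. The admissible points form an open set. An admissible point remains
admissible when $T$ is increased, since $h_a$ and $h_a'$ both increase with $T$.

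\begin{lem}\label{fiber}
\begin{enumerate}
\item[\rm(i)] If $a$ is admissible, then $\phi_a$ has a largest critical point
$s(a)$. It is a $C^1$ function of $a$, and $\phi_a''(s(a))<0$.
\item[\rm(ii)] At any other critical point $t>0$ of such a $\phi_a$, either
$\phi_a''(t)>0$, or $\phi_a'>0$ on $(0,t)$.
\item[\rm(iii)] If $\lambda<\lambda^e$, then $\mu^{n,-}_\lambda<\infty$, and
$a(u,\mu)$ is admissible for all $u\ne0$ and $\mu<\mu^{n,-}_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{shape}, $t^+<\tau<t^-$. So $h_a$ is positive on $[\tau,t^-]$ and
then decreases to $-\infty$. It has exactly one zero $s>\tau$, and $h_a'(s)<0$.
The same $\tau$ serves for all points near $a$, and the implicit function
theorem applies.

(ii) We have $t<\tau$. If $t>t^+$, then $h_a'(t)>0$. If $t\le t^+$, then
$h_a>h_a(t)=0$ on $(0,t)$.

(iii) Direct computation gives
\[
(\Ren)'=\frac{\alpha(\alpha-q)Q}{qA}\,(\Lambda^e-\lambda),\qquad
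\Ren(u)=\int_0^1\Rn(ru)\,\alpha r^{\alpha-1}\,dr .
\]
By the first identity, $t\mapsto\Ren(tu)$ has positive derivative somewhere. By
the second, so does $t\mapsto\Rn(tu)$. Hence \eqref{shape} applies to
$a=a(u,\mu)$, and $\mu^{n,-}_\lambda\le\Rn(t^-u)$ by definition. If
$\mu<\mu^{n,-}_\lambda$, then $h_a(t^-)>0$, and we take $\tau$ slightly smaller
than $t^-$.
\end{proof}

On the admissible set define
\[
\sigma_2=\min\{1,s\},\qquad\sigma_3=s,\qquad
j_i(a)=\phi_a(\sigma_i(a)),\quad i=2,3 .
\]
Since $\phi_a'(s(a))=0$, the derivative of $s$ does not contribute to the
gradient of $j_3$. In particular, $j_3(a)$ and $\phi_a(1)$ have the same value
and the same gradient wherever $s(a)=1$. Thus $j_2$ is also $C^1$, and
\begin{equation}\label{mono}
\frac{\partial j_i}{\partial T}=\frac{\sigma_i^p}p>0,\qquad
\frac{\partial j_i}{\partial\mu}=-\frac{A\sigma_i^\alpha}\alpha<0,\qquad i=2,3 .
\end{equation}

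\section{Proof of Theorem \ref{main}}\label{sec3}

Let $0<\lambda<\lambda^e$ and $\mu<\mu^{n,-}_\lambda$, and take $\rho,b$ from
\eqref{barrier} with $\bar\mu=\mu^{n,-}_\lambda$. Write
$s_\mu(u)=s(a(u,\mu))$ and $J^i_\mu(u)=j_i(a(u,\mu))$, and set
\[
X=\{u\in W:\ \|u\|_{L^\gamma}\ge\rho\},\qquad
c_i(\mu)=\inf_XJ^i_\mu,\quad i=2,3 .
\]
Note that $s_\mu(tu)=s_\mu(u)/t$. Every $u$ in the Nehari manifold
$\mathcal N_\mu=\{u\ne0:\Phi_\mu'(u)=0\}$ satisfies $s_\mu(u)\ge1$ and, by
\eqref{barrier}, $\|u\|_{L^\gamma}>\rho$. Hence
\begin{equation}\label{nehari}
\Phi_\mu=J^2_\mu\ge c_2(\mu)\quad\text{on }\mathcal N_\mu .
\end{equation}

\begin{lem}\label{min}
For $i=2,3$, the infimum $c_i(\mu)$ is attained at some $u^i_\mu\ge0$ for which
$\sigma_i=1$. The function $c_i$ is continuous and strictly decreasing on
$(-\infty,\mu^{n,-}_\lambda)$.
\end{lem}

\begin{proof}
Replacing $u\in X$ by $\sigma_i|u|$ keeps it in $X$, does not change $J^i_\mu$,
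and makes $u\ge0$ and $\sigma_i=1$. Call such a function \emph{normalized}. It
has $s=s_\mu(u)\ge1$, so
\[
G=s^{p-\gamma}T+\lambda s^{q-\gamma}Q-\mu s^{\alpha-\gamma}A
\le T+\lambda Q+|\mu|A,
\]
and therefore
\begin{equation}\label{coercive}
J^i_\mu(u)=\Phi_\mu(u)\ge\Bigl(\frac1p-\frac1\gamma\Bigr)\|u\|^p
-C|\mu|\,\|u\|^\alpha .
\end{equation}
In particular, $c_i$ is finite.

Let $\mu_k\to\mu$, and choose $u_k\in X$, normalized for $\mu_k$, with
$J^i_{\mu_k}(u_k)\le c_i(\mu_k)+1/k$. Since $c_i$ is an infimum of continuous
functions, $\limsup c_i(\mu_k)\le c_i(\mu)$. By \eqref{coercive}, $(u_k)$ is
bounded. Along a subsequence, $u_k\rightharpoonup u\in X$ and
$a(u_k,\mu_k)\to a^*$. By (F1), $a^*$ differs from $a(u,\mu)$ at most by having
a larger first entry. So $a^*$ is admissible, and \eqref{mono} gives
\[
c_i(\mu)\le J^i_\mu(u)\le j_i(a^*)=\lim c_i(\mu_k)\le c_i(\mu).
\]
This proves both attainment and continuity. Let $u^i_\mu$ be the normalization
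of $u$. For $\mu<\nu<\mu^{n,-}_\lambda$, \eqref{mono} gives
$c_i(\nu)\le J^i_\nu(u)<J^i_\mu(u)=c_i(\mu)$.
\end{proof}

\begin{lem}\label{crit}
The function $u^3_\mu$ is a linearly unstable solution with
$\Phi_\mu''(u^3_\mu)<0$, and $c_2(\mu)<c_3(\mu)$. If $c_2(\mu)<b$, then
$u^2_\mu$ is a linearly stable ground state with $\Phi_\mu''(u^2_\mu)>0$.
\end{lem}

\begin{proof}
Let $u=u^3_\mu$. Since $s_\mu(u)=1$, we have $u\in\mathcal N_\mu$ and
$\Phi_\mu''(u)<0$. In particular $u$ is interior to $X$. Differentiating
$J^3_\mu(v)=\Phi_\mu(s_\mu(v)v)$ at $v=u$ gives
\[
0=DJ^3_\mu(u)=D\Phi_\mu(u)+\Phi_\mu'(u)\,Ds_\mu(u)=D\Phi_\mu(u).
\]
For $t<1$ close to $1$ we have
$c_2(\mu)\le J^2_\mu(tu)=\Phi_\mu(tu)<\Phi_\mu(u)=c_3(\mu)$. This proves the
first assertion.

Now let $u=u^2_\mu$ and $c_2(\mu)<b$. Then $s_\mu(u)>1$ because $c_2<c_3$, and
$\|u\|_{L^\gamma}>\rho$ because $c_2<b$. Hence $\Phi_\mu=J^2_\mu\ge c_2(\mu)$
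near $u$, so $u$ is a local minimizer of $\Phi_\mu$. It is a ground state by
\eqref{nehari}. By \eqref{barrier}, $\Phi_\mu(tu)\ge b>\Phi_\mu(u)$ for some
$t\in(0,1)$, so Lemma~\ref{fiber}(ii) gives $\Phi_\mu''(u)>0$.
\end{proof}

The next lemma holds for all $\lambda>0$ and $\mu\in\mathbb R$.

\begin{lem}\label{mp}
The functional $\Phi_\mu$ satisfies the Palais--Smale condition. If $w\ge0$ and
$\Phi_\mu(w)<0$, then \eqref{p} has a linearly unstable solution with energy
$c_\mu(w)>0$.
\end{lem}

\begin{proof}
A Palais--Smale sequence $(u_k)$ is bounded, because
\[
\Phi_\mu(u)-\frac1\gamma\Phi_\mu'(u)\ge
\Bigl(\frac1p-\frac1\gamma\Bigr)\|u\|^p-C|\mu|\,\|u\|^\alpha .
\]
Along a subsequence $u_k\rightharpoonup u$, and $D\Phi_\mu(u_k)(u-u_k)\to0$
implies $DT(u_k)(u-u_k)\to0$. By convexity $T(u)\ge T(u_k)+o(1)$, so $u_k\to u$
by (F1).

By \eqref{barrier} with $\bar\mu=\mu$, we have $c:=c_\mu(w)>0$. Take paths
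$g_k$ from $0$ to $w$ with $\max\Phi_\mu\circ g_k\to c$. Replacing $g_k$ by
$|g_k|$, we may assume $g_k\ge0$. Let $K$ be the compact set of nonnegative
critical points at level $c$. By (F2), $K\ne\emptyset$ and, along a
subsequence, $\dist(g_k([0,1]),K)\to0$.

Suppose that every point of $K$ is a local minimizer. By compactness there is
$\delta>0$ such that $\Phi_\mu\ge c$ on $U=\{v:\dist(v,K)<2\delta\}$. The paths
start at $0\notin U$, so for large $k$ the path $g_k$ contains a point $v_k$
with $\dist(v_k,K)=\delta$. Along a subsequence $v_k\rightharpoonup v\ge0$, and
$\dist(v,K)\le\delta$ since $K$ is compact. Thus
$\Phi_\mu(v)\ge c\ge\limsup\Phi_\mu(v_k)$, and (F1) gives $v_k\to v$ in $W$.
So $\dist(v,K)=\delta$ and $\Phi_\mu(v)=c$. But then $v$ minimizes $\Phi_\mu$
on the open set $U$, whence $v\in K$, a contradiction.
\end{proof}

\noindent\textit{Conclusion of the proof of Theorem \ref{main}.}
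The identity $\alpha\Phi_\nu(tu)=t^\alpha A(u)(\Ren(tu)-\nu)$ shows that
$\mu^{e,\pm}_\lambda=\inf Z^\pm$, where
\[
Z^\pm=\{\nu\in\mathbb R:\ \Phi_\nu(u)=0\text{ and }\pm\Phi_\nu''(u)>0
\text{ for some }u\in\mathcal N_\nu\}.
\]
Let $\nu\in Z^-$ with $\nu<\mu^{n,-}_\lambda$, and let $u$ be a corresponding
function. Neither alternative of Lemma~\ref{fiber}(ii) holds at $t=1$, so
$s_\nu(u)=1$ and $c_3(\nu)\le\Phi_\nu(u)=0$. As $c_3$ is continuous and
decreasing, we obtain
\begin{equation}\label{sign}
c_2(\mu)<c_3(\mu)\le0\qquad
\text{for }\mu^{e,-}_\lambda\le\mu<\mu^{n,-}_\lambda .
\end{equation}
Lemma~\ref{crit} now provides $u^2_\mu$ and $u^3_\mu$, and Lemma~\ref{mp} with
$w=u^2_\mu$ provides $u^1_\mu$. Their energies are distinct, and their
regularity is (F3).\qed

\section{Proof of Lemma \ref{range} and Theorem \ref{branches}}\label{sec4}

\begin{proof}[Proof of Lemma \ref{range}]
Each ray contains exactly one $u\ne0$ with $T=G$. By Sobolev's inequality,
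$\|u\|$, $T/Q$ and $T/A$ are bounded below by a positive constant on the set of
these $u$. For such $u$, put $\theta=\lambda Q/T$. Then
$\Rn(tu)=\frac TA\,n(t)$ and $\Ren(tu)=\frac TA\,e(t)$, where
\[
n(t)=t^{p-\alpha}+\theta t^{q-\alpha}-t^{\gamma-\alpha},\qquad
e(t)=\int_0^1n(rt)\,\alpha r^{\alpha-1}dr .
\]
Also $\Lambda^e(tu)=\frac TQ\,\psi(t)$, where $\psi$ does not depend on $u$ and
$\theta^*:=\max\psi\in(0,\infty)$. Hence $0<\lambda^e<\infty$ and
$\theta\le\theta^*\lambda/\lambda^e$.

Let $0\le\theta<\theta^*$. Then $e'$, which has the sign of $\psi-\theta$, is
positive somewhere, and so is $n'$. By the argument for \eqref{shape}, $e$ and
$n$ have unique local maximum points $t_e$ and $t_n$. These are nondegenerate,
so they depend continuously on $\theta$. We claim that
\[
0<e(t_e)<n(t_n).
\]
Indeed, $e'(t_e)=0$ gives $t_e^\gamma/\gamma<t_e^p/p$, whence $e(t_e)>0$. From
$te'=\alpha(n-e)$ we get $n(t_e)=e(t_e)$ and $n'(t_e)<0$. If $t_e<t_n$, then
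$n$ would decrease on $(0,t_e)$, and its average $e(t_e)$ would exceed
$n(t_e)$. So $t_e>t_n$, and $n(t_e)<n(t_n)$.

Fix $\lambda_0<\lambda^e$. For $\lambda\le\lambda_0$, the number $\theta$ lies
in the compact interval $[0,\theta^*\lambda_0/\lambda^e]$. On it, $e(t_e)$ and
$n(t_n)-e(t_e)$ lie between two positive constants. Since
$\mu^{e,-}_\lambda=\inf\frac TA\,e(t_e)$ and
$\mu^{n,-}_\lambda=\inf\frac TA\,n(t_n)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branches}]
For $\mu\le0$ and $u\in\mathcal N_\mu$ we have
\begin{equation}\label{negative}
\Phi_\mu(u)\ge\Bigl(\frac1p-\frac1\gamma\Bigr)\|u\|^p>0,\qquad
|\mu|A(u)\le G(u).
\end{equation}
Hence $c_2(0)>0$, since otherwise Lemma~\ref{crit} would give a nonzero
solution of nonpositive energy. By Lemma~\ref{min}, \eqref{sign} and $c_2<c_3$,
the functions $c_2$ and $c_3$ have unique zeros $\nu_2$ and $\nu_3$, with
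$\nu_2<\nu_3\le\mu^{e,-}_\lambda$. Lemma~\ref{crit} shows that $\nu_3\in Z^-$
and $\nu_2\in Z^+$. By \eqref{nehari}, $Z^+$ contains no number smaller than
$\nu_2$. Thus $\nu_3=\mu^{e,-}_\lambda$ and $\nu_2=\mu^{e,+}_\lambda$.

Choose $\hat\mu<\nu_2$ with $c_2(\hat\mu)<b$. Lemmas \ref{min} and \ref{crit}
give $(1^o)$. For $u=u^2_{\hat\mu}$, the inequality $\Phi_{\hat\mu}''(u)>0$
means that $t^+<1<t^-$. So $\hat\mu=\Rn(u)>\Rn(t^+u)\ge\mu^{n,+}_\lambda$.

Only the last two assertions of $(2^o)$ remain. Suppose that $\mu_k\to-\infty$
and that $u_k\in\mathcal N_{\mu_k}$ is bounded. By \eqref{negative},
$A(u_k)\to0$, so $u_k\rightharpoonup0$. This contradicts
$\|u_k\|_{L^\gamma}>\rho$. Thus the norm, and by \eqref{negative} the energy,
tend to $+\infty$. Finally, if $\mu<\mu^{n,+}_\lambda$, then $h_a(t^+)>0$ for
every $a=a(u,\mu)$, so $s(a)$ is the only zero of $h_a$. Hence
$\Phi_\mu=J^3_\mu\ge c_3(\mu)$ on $\mathcal N_\mu$, and $u^3_\mu$ is a ground
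state.
\end{proof}

\section{Proof of Theorem \ref{pass}}\label{sec5}

Existence and regularity follow from Lemma~\ref{mp} and (F3). The argument just
given for $\mu\to-\infty$ applies to all nonzero solutions and all $\lambda>0$.
If $\lambda<\lambda^e$ and $\mu<\mu^{n,+}_\lambda$, let $w$ be a large multiple
of $u^3_\mu$. Then
$c_\mu(w)\le\max_{t\ge0}\Phi_\mu(tu^3_\mu)=\min_{\mathcal N_\mu}\Phi_\mu$, so
Lemma~\ref{mp} yields a ground state.

It remains to let $\mu\to+\infty$. Put
$c^*=\inf\{c_\mu(w):w\ge0,\ \Phi_\mu(w)<0\}$, which is positive by
\eqref{barrier}. For a fixed nonzero $v\ge0$ we have
$c^*\le\max_{t\ge0}\Phi_\mu(tv)\to0$. It therefore suffices to show that, for
each small $\eta>0$ and all large $\mu$, there is a solution of mountain pass
type with energy $c^*$ in $B=\{\|u\|\le\eta\}$.

If $u\in B$ and $\Phi_\mu(u)\ge0$, then $A(u)\le C/\mu$, so
$Q(u)\le C\mu^{-q/\alpha}$. Also $G(u)\le C\eta^\gamma$. If in addition
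$\|u\|\ge\eta/2$, then for large $\mu$
\[
\Phi_\mu'(u)\ge\Phi_\mu'(u)-\alpha\Phi_\mu(u)
=\frac{p-\alpha}p\,T-\frac{\alpha-q}q\,\lambda Q
-\frac{\gamma-\alpha}\gamma\,G\ge d,
\]
where $d=d(\eta)>0$. Take $\mu$ so large that also $c^*<d\log2$.

Choose nonnegative paths $g_k$ from $0$ to points of negative energy, with
$d\log2>\max\Phi_\mu\circ g_k\to c^*$. If $g_k$ meets $\partial B$, stop it at
the first such point $u$. If $\Phi_\mu(u)\ge0$, continue it radially inwards.
By the last display, the energy decreases and becomes negative before $u/2$ is
reached; stop there. So we may assume that the paths lie in $B$.

Along a subsequence their endpoints $w_k$ converge in $L^\gamma$. Since $T$ is
convex, $\Phi_\mu\le o(1)$ on the segment $[w_k,w_l]$ as $k,l\to\infty$. Fix
$l$ so that $\Phi_\mu<c^*$ on these segments for all $k\ge l$, and append them
to the paths $g_k$. Then $c_\mu(w_l)=c^*$, with minimizing paths that are
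nonnegative and lie in $B$. Now (F2) and the Palais--Smale condition give the
required solution.\qed

\appendix
\section{Proof of Proposition \ref{counter}}

We use the classical time map (see \cite{SU} for the case $\lambda=0$) and its
primitive, the abbreviated action of mechanics. Let $\Omega=(0,L)$, $\mu>0$,
$p'=p/(p-1)$, $F(t)=\int_0^tf$, and
\[
H(t)=pF(t)-tf(t)=\frac{p-\alpha}\alpha\,\mu t^\alpha
-\frac{\gamma-p}\gamma\,t^\gamma-\frac{p-q}q\,\lambda t^q .
\]

\emph{Step 1: the first integral.} For a solution $u$, the quantity
$E=|u_x|^p/p'+F(u)$ is constant, and $E\ge0$ since $u(0)=0$. Using this and
$\Phi_\mu'(u)=0$, we get
\begin{equation}\label{energy}
\Phi_\mu(u)=T(u)-EL=-\frac1p\int_0^LH(u)\,dx .
\end{equation}
An interior zero of $u$ forces $E=0$. So a nonzero solution with
$\Phi_\mu(u)\le0$ is positive in $\Omega$.

The function $F(t)/t^q$ has positive derivative and increases from
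$-\lambda/q$ to $+\infty$. Hence, for $E\ge0$, the equation $F(m)=E$ has exactly
one root $m>0$. This root increases with $E$, and $f(m)>0$. If $u>0$ in
$\Omega$, every interior critical point of $u$ is therefore a strict maximum
with value $m$, so there is only one. It follows that $L=\ell(E)$ and
$\Phi_\mu(u)=S(E)-EL$, where
\[
\ell(E)=2\int_0^m[p'(E-F(t))]^{-1/p}dt,\qquad
S(E)=2\int_0^\infty[p'(E-F(t))]_+^{1/p'}dt .
\]
By Tonelli's theorem $S$ is a primitive of $\ell$. For fixed $E$, the number
$S(E)$ decreases in $\mu$. Substituting $t=mr$ gives
\begin{equation}\label{time}
\ell=2\int_0^1(p'D)^{-1/p}dr,\quad D=\frac{F(m)-F(mr)}{m^p},\quad
\frac{\partial D}{\partial m}=\frac{H(mr)-H(m)}{m^{p+1}} .
\end{equation}
Since $F(m)\ge0$, we have
$m^pD\ge r^qF(m)-F(mr)\ge\frac\mu\alpha m^\alpha(r^q-r^\alpha)$. As
$(r^q-r^\alpha)^{-1/p}$ is integrable on $(0,1)$, the equation $\ell=L$ implies
\begin{equation}\label{height}
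m^{p-\alpha}\ge c\mu,
\end{equation}
with $c>0$ independent of $\lambda$ and $\mu$.

\emph{Step 2: the height of the solutions.} Suppose that the proposition fails.
Then there are $\lambda_k\to0$, parameters
$\mu_k\in[\nu_k,\mu^{n,-}_{\lambda_k})$ with $\nu_k=\mu^{e,-}_{\lambda_k}$, and
solutions $u_k>0$ of positive energy. Theorem~\ref{branches} gives a nonzero
solution $z_k$ of zero energy for $(\lambda_k,\nu_k)$, and $z_k>0$ by Step~1.
By Lemma~\ref{range} we may assume that $\nu_k\to\nu_0>0$ and
$\mu_k\to\mu_0\in[\nu_0,\infty)$. Let $F_k,H_k,\ell_k,S_k$ correspond to
$(\lambda_k,\nu_k)$, and let $H_0$ correspond to $(0,\nu_0)$. There is $m_0>0$
such that $H_0>0$ on $(0,m_0)$ and $H_0<0$ on $(m_0,\infty)$.

We claim that $\liminf\max u_k>m_0$. Otherwise, along a subsequence, the first
integral bounds the derivatives of $u_k$, and $u_k\to u$ uniformly with
$u(0)=0$ and $\max u\le m_0$. By \eqref{height}, $u\not\equiv0$, so
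$\int H_0(u)>0$. But \eqref{energy} and $\mu_k\ge\nu_k$ give
$\int H_k(u_k)\le0$, a contradiction. The same argument applies to $z_k$. So
there is $m_1>m_0$ such that $\max u_k\ge m_1$ and $\max z_k\ge m_1$ for large
$k$.

\emph{Step 3: comparison of the energies.} For large $k$ we have $F_k(m_1)>0$
and $H_k(m_1)<\min_{[0,m_0]}H_k$. Moreover,
\[
tH_k'(t)\le(p-\alpha)\nu_kt^\alpha-(\gamma-p)t^\gamma<0\qquad\text{for }t\ge m_0,
\]
because $(p-\alpha)\nu_0m_0^\alpha=\frac\alpha\gamma(\gamma-p)m_0^\gamma$. Hence
$H_k(mr)>H_k(m)$ for $m\ge m_1$ and $0<r<1$. By \eqref{time}, $\ell_k$
decreases on $I_k=[F_k(m_1),\infty)$, so $S_k(E)-EL$ is concave there.

By Step~2, and since $F$ increases with $\mu$, the interval $I_k$ contains the
first integrals $E(z_k)$ and $E(u_k)$. As $\ell_k(E(z_k))=L$, the function
$S_k(E)-EL$ attains its maximum over $I_k$ at $E(z_k)$. This maximum is the
energy of $z_k$, which is $0$. Therefore
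\[
\Phi_{\mu_k}(u_k)\le S_k(E(u_k))-E(u_k)L\le0,
\]
contrary to the choice of $u_k$.\qed

\end{document}
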